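\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hol}{C^{1/8-,1/2-}_{t,x}}

\title{A short construction of the stochastic thin-film diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J46, 60G17, 76A20}
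\keywords{Dirichlet forms, thin-film equation, closability, weighted energy estimates, regularity}

\begin{document}

\begin{abstract}
A thin liquid film with thermal noise can be described by a Dirichlet form. Gess, Otto and Sauerbrey proved that in one space dimension this form is closable and has an associated diffusion, whose stationary paths are H\"older continuous of every order below $1/8$ in time and $1/2$ in space.

We give a shorter and more elementary proof, for all the degenerate and non-local mobilities that they admit. Closability follows from one Cameron--Martin shift. The process is built on the compact space of probability measures on $[0,1]$, so that no capacity estimate is needed. Its time regularity follows from a differential inequality for the semigroup, without martingale decompositions.
\end{abstract}

\maketitle

\section{Motivation}

\subsection{Gradient flows with thermal noise}
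A gradient flow is specified by an energy and a metric. The same data specify a reversible noisy evolution: one integrates the squared length of the differential of an observable against the Gibbs measure, and asks for the Markov process with this Dirichlet form. For the thin-film equation
\[
\partial_t h+\partial_x\bigl(m(h)\,\partial_x^3h\bigr)=0\qquad\text{on } O=(0,1),
\]
the configuration space is
\[
\MM^+=\Bigl\{h\in L^1(O)\,\Big|\,h\ge0,\ \int_Oh=1\Bigr\},
\]
the energy is $\frac12\int_O|\partial_xh|^2$, and a cotangent vector $p$ at $h$ has squared length $\int_Om(h)|\partial_xp|^2$. The mobility $m$ typically vanishes at zero height, as in the no-slip case $m(h)=h^3$. We recall the resulting form from \cite{GOS}.

\subsection{The equilibrium measure and the pre-Dirichlet form}\label{SS:form}
Equip $\X=\{h\in C([0,1])\,|\,\int_Oh=1\}$ with the supremum distance, and consider its open subsets
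\[
U=\{\min h>0\},\qquad U_\delta=\{\min h>\delta\},\quad\delta\in(0,1).
\]
The Gaussian free field $\mu$ centered at the flat film is the law on $\X$ of
\begin{equation}\label{e:BM}
h=1+B-\int_OB,
\end{equation}
where $B$ is a standard Brownian motion, see \cite[Lemma 2.1]{DZ}. The equilibrium measure $\mu^+$ is $\mu$ conditioned on $\{h\ge0\}$. It is well known that $\mu(\min h=0)=0$, and we include a proof in Appendix~\ref{app:null}. Hence $\mu^+=\mu(\,\cdot\,|\,U)$.

Write $\langle h,p\rangle=\int_Ohp$ and let $\D_0$ consist of the cylinder functions
\begin{equation}\label{e:cyl}
F(h)=\Phi\bigl(\langle h,p^1\rangle,\dots,\langle h,p^d\rangle\bigr),\qquad p^i\in H^1(O),\quad\Phi\in C^1_b(\R^d).
\end{equation}
The arguments of $\Phi$ are bounded on $\MM^+$, so admitting all $\Phi\in C^1(\R^d)$ gives the same functions there. We denote the spatial derivative of the differential of $F$ by
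\[
\nabla F(h,x)=\sum_{i=1}^d\partial_i\Phi\bigl(\langle h,p^1\rangle,\dots,\langle h,p^d\rangle\bigr)\,\partial_xp^i(x).
\]
The pre-Dirichlet form is then
\begin{equation}\label{e:form}
\EE(F,G)=\int\Gamma(F,G)\dd\mu^+,\qquad\Gamma(F,G)(h)=\int_Om(h)\,\nabla F\,\nabla G\dd x,
\end{equation}
and we abbreviate $\Gamma(F)=\Gamma(F,F)$.

\section{Results and discussion}

\subsection{Existence and regularity}
The mobility may depend non-locally on the film height.

\begin{assumption}\label{ass}
The map $(h,x)\mapsto m(h)(x)$ is Borel measurable on $U\times O$, and there are $C,n\in[0,\infty)$ such that
\begin{equation}\label{e:m}
\inf_{U_\delta\times O}m>0\quad\text{for all }\delta\in(0,1),\qquad\qquad m(h)(x)\le C\|h\|_\infty^n\quad\text{on }U\times O.
\end{equation}
\end{assumption}

Note that $\|h\|_\infty\ge1$ on $U$. Thus \eqref{e:m} holds for $m(h)(x)=m(h(x))$ if $m\colon(0,\infty)\to(0,\infty)$ is continuous, bounded away from zero on each $[\delta,\infty)$, and at most $C(1\vee r)^n$ at $r$. This is the hypothesis of \cite[Theorem I]{GOS}. The non-local mobilities of \cite[Assumption 4.1]{GOS} satisfy Assumption~\ref{ass} as well.

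Let $C^{\gamma/4,\gamma}$ denote the functions which are $\gamma$-H\"older for the distance $|t-s|^{1/4}+|x-y|$. Let $\Hol$ consist of the functions on $[0,\infty)\times[0,1]$ which lie in $C^{\gamma/4,\gamma}([0,T]\times[0,1])$ for all $T<\infty$ and $\gamma\in(0,1/2)$. As in \cite{GOS}, the space $\MM^+$ carries the topology of $(H^1(O))^*$, and diffusions have infinite lifetime. We prove the main theorem of that paper, \cite[Theorem I]{GOS}, in its general form \cite[Theorem 4.2]{GOS}.

\begin{maintheorem}[Gess, Otto, Sauerbrey]\label{thm:main}
Under Assumption~\ref{ass}, the form $(\EE,\D_0)$ is closable on $L^2(\mu^+)$. Its closure is the Dirichlet form of an $\MM^+$-valued diffusion $((h_t)_{t\ge0},(P_z)_{z\in\MM^+})$, and
\[
P_{\mu^+}\bigl(h\in\Hol\bigr)=1.
\]
\end{maintheorem}

The proof also provides a Borel set $S\subset\MM^+$ of full measure which the process never leaves, and from every point of which the paths have this regularity almost surely.

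\subsection{Comparison with the original proof}
The theorem makes three assertions. For each of them, \cite{GOS} appeals to a substantial piece of theory, which we replace by a direct argument.

\emph{Closability.} In \cite{GOS}, the measure is disintegrated along the vectors of a suitable basis in order to verify the Hamza-type criterion of Albeverio and R\"ockner \cite{AR90,AR91}. Locality is then read off from a description of the domain by functions that are absolutely continuous along lines. We need only one estimate on a difference quotient, Lemma~\ref{lem:shift}. Locality and the Markov property are two cases of the single formula \eqref{e:trunc}.

\emph{Existence.} In \cite{GOS}, the process is constructed on a Hilbert space, using the tightness of capacities \cite{RS} and the theory of quasi-regular forms \cite{MR}. We use that a non-negative film of unit mass is a probability measure on $[0,1]$. These measures form a compact space, on which the form is regular by the Stone--Weierstrass theorem. That the process has a density at all times comes out of the regularity estimate.

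\emph{Regularity.} In \cite{GOS}, time increments are bounded by the Lyons--Zheng decomposition \cite{LZ} and the Burkholder--Davis--Gundy inequality. This rests on Fukushima's decomposition of additive functionals, the identification of their brackets, and the transfer of both to the quasi-regular setting. We differentiate a weighted $L^2$-norm along the semigroup and apply H\"older's inequality, see Lemma~\ref{lem:incr}.

Apart from basic measure theory and functional analysis, we quote four textbook results, stated in Appendix~\ref{app:pre}. The compactness argument uses the constraint $h\ge0$, so it does not give the abstract result \cite[Theorem 3.2]{GOS}. We also do not revisit the results of \cite{GOS} on discretizations and energy solutions.

\subsection{Related works and origin of the ideas}
For constant mobility, the process was constructed by Debussche and Zambotti \cite{DZ} as the solution of a stochastic Cahn--Hilliard equation with reflection. Their tightness proof also uses the Lyons--Zheng decomposition. The idea of working with a regular form on the compact space of probability measures is taken from the construction of the Wasserstein diffusion by von Renesse and Sturm \cite{vRS}.

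Testing against Lipschitz functions supported away from the boundary is a known way to close the Malliavin gradient on an open set, see \cite{AMM} and \cite[Proposition 1.4]{AFP}. Here the same cut-off also removes the degeneracy of $m$. A much more general closability theorem for log-concave measures was recently proved by optimal transport in \cite{AGSS}. We do not use it.

Lemma~\ref{lem:incr} is a variant of the weighted energy method of Gaffney \cite{Gaf} and Davies \cite{Dav}, see \cite{HR} for general local Dirichlet forms. The usual exponential weight calls for a bounded $\Gamma(F)$, which is not available for unbounded mobilities. With a polynomial weight, moments of $\Gamma(F)$ suffice. From \cite{GOS} we keep the step of averaging in space at scale $|t-s|^{1/4}$ before applying Kolmogorov's criterion.

\section{A regular Dirichlet form on the space of probability measures}

\subsection{Setup and result}
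Let $K$ be the compact metrizable space of Borel probability measures on $[0,1]$ with the weak topology. We identify a density with its measure, so that $U\subset\MM^+\subset K$. The unit ball of $H^1(O)$ is relatively compact in $C([0,1])$ and spans a dense subspace. Therefore the topology of $K$ is the one induced by $(H^1(O))^*$.

The inclusion $U\to K$ is a continuous injection of Polish spaces, and so it maps Borel sets to Borel sets. We may thus view $\mu^+$ as a measure on $U$, $\MM^+$ or $K$ without changing $L^2(\mu^+)$. It has full support in $K$, because $U$ is dense in $K$ and $\mu$ charges every non-empty open subset of $U$ by Theorem~\ref{thm:CM}.

Since $\mu^+\le\mu/\mu(U)$, the representation \eqref{e:BM} gives, for $q\in[1,\infty)$,
\begin{equation}\label{e:moments}
\int\|h\|_\infty^q\dd\mu^+<\infty,\qquad\int|h(x)-h(y)|^q\dd\mu^+\lesssim_q|x-y|^{q/2}.
\end{equation}
By the upper bound in \eqref{e:m}, every $F\in\D_0$ therefore satisfies
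\[
\nabla F\in\HH:=L^2\bigl(U\times O,\ m(h)(x)\dd\mu^+(h)\dd x\bigr),\qquad\EE(F,F)=\|\nabla F\|_\HH^2.
\]

\begin{proposition}\label{prop:form}
Under Assumption~\ref{ass}, the form $(\EE,\D_0)$ is well defined and closable on $L^2(K,\mu^+)$. Its closure $(\EE,\D(\EE))$ is a regular, strongly local Dirichlet form.
\end{proposition}

\subsection{Closability}

\begin{lemma}\label{lem:shift}
Let $j\in C_c^\infty(O)$, and let $G\colon\X\to[0,1]$ be a Lipschitz function vanishing outside some $U_\delta$. Then
\[
\biggl|\int_UG(h)\int_Oj\,\nabla F\dd x\dd\mu(h)\biggr|\lesssim_{j,G}\|F\|_{L^2(U,\mu)}\qquad\text{for all $F$ as in \eqref{e:cyl}.}
\]
\end{lemma}

Let us first deduce closability. Suppose that $F_l\in\D_0$ satisfy $F_l\to0$ in $L^2(\mu^+)$ and $\nabla F_l\to\xi$ in $\HH$. We must show that $\xi=0$. Fix $\delta$ and $j$. By the lower bound in \eqref{e:m}, $\nabla F_l\to\xi$ also in $L^2(U_\delta\times O,\mu\otimes\mathrm dx)$. By the lemma, $f=\int_Oj\,\xi\dd x\in L^2(U_\delta,\mu)$ then satisfies $\int_{U_\delta}Gf\dd\mu=0$ for all $G$ as above. Given an open set $V\subset U_\delta$, we take $G=1\wedge(r\operatorname{dist}(\cdot,\X\setminus V))$ and let $r\to\infty$ to find $\int_Vf\dd\mu=0$. Hence $f=0$ almost everywhere on $U_\delta$. Letting $j$ run through a countable set which is dense in $L^2(O)$, and then $\delta\to0$, we obtain $\xi=0$.

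Applied to a constant sequence, this argument also shows that $\nabla F\in\HH$ depends only on the class of $F$ in $L^2(\mu^+)$. So $\nabla$ is a well-defined closable operator. We keep the symbol $\nabla$ for its closure, whose domain is $\D(\EE)$. Formula \eqref{e:form} remains valid on this domain.

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
The function $v=-\partial_xj$ is smooth and mean-free, and $\int_Oj\,\partial_xp=\langle v,p\rangle$ for $p\in H^1(O)$. Thus $\int_Oj\,\nabla F\dd x$ is the derivative of $F$ in the direction $v$. With $R_t$ and $\sigma$ from Theorem~\ref{thm:CM},
\begin{equation}\label{e:shift}
\int_\X G(h)\,\frac{F(h+tv)-F(h)}{t}\dd\mu=\int_\X F(h)\,\frac{G(h-tv)R_t(h)-G(h)}{t}\dd\mu.
\end{equation}
Let $t>0$ and $t\|v\|_\infty<\delta$. Then the quotient on the right vanishes outside $U$, and its norm in $L^2(\mu)$ is at most
\[
\operatorname{Lip}(G)\|v\|_\infty\|R_t\|_{L^2(\mu)}+\frac{\|R_t-1\|_{L^2(\mu)}}{t}
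=\operatorname{Lip}(G)\|v\|_\infty\,e^{t^2\sigma^2/2}+\frac{(e^{t^2\sigma^2}-1)^{1/2}}{t}.
\]
This stays bounded as $t\to0$. We conclude by the Cauchy--Schwarz inequality on the right of \eqref{e:shift} and bounded convergence on the left.
\end{proof}

\subsection{Properties of the closure}
Formula \eqref{e:cyl} defines continuous functions on $K$. They form an algebra which contains the constants and separates points. By the Stone--Weierstrass theorem, $\D_0$ is dense in $C(K)$, and hence in $L^2(\mu^+)$. It is dense in $\D(\EE)$ by definition. So the form is densely defined and regular.

Next, let $\Psi\in C^1(\R^d)$ have bounded gradient and let $F=(F_1,\dots,F_d)\in\D(\EE)^d$. Then
\begin{equation}\label{e:chain}
\Psi(F)\in\D(\EE),\qquad\nabla\Psi(F)=\sum_{i=1}^d\partial_i\Psi(F)\,\nabla F_i.
\end{equation}
For cylinder functions this is the usual chain rule. In general, approximate each $F_i$ by cylinder functions, both in $\D(\EE)$ and almost everywhere. The compositions converge in $L^2(\mu^+)$ because $\Psi$ is Lipschitz, and their gradients converge in $\HH$ by dominated convergence. As $\nabla$ is closed, \eqref{e:chain} follows. If the $F_i$ are bounded, a cut-off shows that any $\Psi\in C^1(\R^d)$ is allowed. In particular, the product rule holds for bounded elements of $\D(\EE)$.

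Finally, let $F\in\D(\EE)$ and $a\le b$. We apply \eqref{e:chain} to
\[
\Psi_\epsilon(r)=a+\int_a^r\bigl(1-\epsilon^{-1}\operatorname{dist}(s,[a,b])\bigr)_+\dd s.
\]
As $\epsilon\to0$, we have $\Psi_\epsilon(r)\to(r\vee a)\wedge b$ uniformly, and $\Psi_\epsilon'\to\one_{[a,b]}$ pointwise and boundedly. Closedness yields
\begin{equation}\label{e:trunc}
(F\vee a)\wedge b\in\D(\EE),\qquad\nabla\bigl((F\vee a)\wedge b\bigr)=\one_{\{a\le F\le b\}}\nabla F.
\end{equation}
The case $[a,b]=[0,1]$ gives the Markov property. The case $a=b$ shows that $\nabla F=0$ almost everywhere on $\{F=a\}$. If $F$ is constant on the support of $G\in\D(\EE)$, it follows that $\nabla F$ vanishes on this support and $\nabla G$ vanishes off it, so that $\EE(F,G)=0$. This gives strong locality and completes the proof of Proposition~\ref{prop:form}.\qed

\section{Regularity and state space of the diffusion}

\subsection{Result of this section}
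By Proposition~\ref{prop:form} and Theorem~\ref{thm:Fuk}, there is a $K$-valued diffusion $((h_t)_{t\ge0},(P_z)_{z\in K})$ associated to $(\EE,\D(\EE))$. We denote its semigroup by $T_t$ and the expectation under $P_{\mu^+}$ by $\E$. Under $P_{\mu^+}$ the process is stationary, and $(h_0,h_t)$ has the same law as $(h_t,h_0)$.

Let $\Lambda\subset C([0,\infty);K)$ be the set of paths of the form $t\mapsto Y(t,x)\dd x$ with $Y\in\Hol$. By the Arzel\`a--Ascoli theorem, the paths that have on $[0,T]$ a density of $C^{\gamma/4,\gamma}$-norm at most $N$ form a closed set. Taking the union over integers $N$ and the intersection over rational $T$ and $\gamma$, we see that $\Lambda$ is Borel.

\begin{proposition}\label{prop:reg}
Under Assumption~\ref{ass}, $P_{\mu^+}(\Lambda)=1$.
\end{proposition}

We first explain how this completes the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
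It only remains to replace the state space $K$ by $\MM^+$. The Borel set
\[
S=\{z\in K\,|\,P_z(\Lambda)=1\}
\]
has full measure by Proposition~\ref{prop:reg}. It is contained in $\MM^+$, since paths in $\Lambda$ start there. Let $z\in S$ and let $\tau$ be a stopping time. Time shifts map $\Lambda$ into itself, so the strong Markov property gives $P_{h_\tau}(\Lambda)=1$, that is $h_\tau\in S$, $P_z$-almost surely on $\{\tau<\infty\}$. By Theorem~\ref{thm:section}, the process started at $z$ almost surely never leaves $S$.

For $z\notin S$ we now redefine $P_z$ as the point mass at the constant path $z$. Since neither $S$ nor its complement is ever left, the new family is again a diffusion. Since $\mu^+(S)=1$, both $T_t$ and $P_{\mu^+}$ are unchanged. Started from any $z\in\MM^+$, the new process stays in $\MM^+$.
\end{proof}

\subsection{A moment bound for time increments}

\begin{lemma}\label{lem:incr}
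Let $F\in\D_0$ satisfy $0\le F\le L$ on $K$. Then, for all integers $k\ge2$ and all $t>0$,
\[
\E|F(h_t)-F(h_0)|^{k+1}\le2(k+1)\,L\,\bigl(2kt\,\|\Gamma(F)\|_{L^k(\mu^+)}\bigr)^{k/2}.
\]
\end{lemma}

\begin{proof}
Put $A=\|\Gamma(F)\|_{L^k(\mu^+)}$, which is finite by \eqref{e:m} and \eqref{e:moments}. For fixed $a\in[0,L]$, let
\[
u_t=T_t\one_{\{F\le a\}},\qquad W=(F-a)_+^k,\qquad I(t)=\int W^2u_t^2\dd\mu^+.
\]
Then $0\le u_t\le1$, and $I$ is continuous on $[0,\infty)$ with $I(0)=0$. The product rule gives
\[
\nabla u_t\,\nabla(W^2u_t)=(W\nabla u_t+u_t\nabla W)^2-u_t^2(\nabla W)^2\ge-u_t^2(\nabla W)^2,
\]
and the chain rule gives $\Gamma(W)=k^2W^{2-2/k}\Gamma(F)$. By \eqref{e:heat}, we obtain for $t>0$
\[
I'(t)=-2\EE(u_t,W^2u_t)\le2k^2\int u_t^2\,W^{2-2/k}\,\Gamma(F)\dd\mu^+\le2k^2A\,I(t)^{1-1/k}.
\]
The last step uses $u_t^2\le u_t^{2-2/k}$ and H\"older's inequality. For every $\eta>0$, the function $(I+\eta)^{1/k}$ thus has derivative at most $2kA$. Integrating and letting $\eta\to0$, we get $I(t)\le(2ktA)^k$. By the symmetry of $T_t$ and the Cauchy--Schwarz inequality,
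\[
\E\bigl[\one_{\{F(h_0)\le a\}}(F(h_t)-a)_+^k\bigr]=\int u_tW\dd\mu^+\le(2ktA)^{k/2}.
\]
The integral of the left-hand side over $a\in[0,L]$ is $\frac1{k+1}\E(F(h_t)-F(h_0))_+^{k+1}$. The negative part of the increment has the same law as the positive part, and the claim follows.
\end{proof}

Compared with diffusive scaling, the lemma has the factor $L$ in place of one factor $(tA)^{1/2}$. This loss does not grow with $k$, and so it will not affect the H\"older exponents.

\subsection{H\"older continuity of the paths}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
By stationarity, it suffices to consider times in $[0,1]$. For each fixed $t$ we have $h_t\in U$ almost surely. We set $Y(t,x)=h_t(x)$ on this event and $Y(t,x)=0$ otherwise.

Fix an integer $k>12$, a point $x\in[0,1]$ and times $0\le s<t\le1$, and put $\epsilon=(t-s)^{1/4}$. Let $p$ be the probability density on $[0,1]$ proportional to $(1-|\cdot-x|/\epsilon)_+$. The normalizing integral is at least $\epsilon/4$, so
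\[
0\le p\le4\epsilon^{-1},\qquad\int_O|\partial_yp|^2\dd y\le32\,\epsilon^{-3}.
\]
Consider $F(h)=\langle h,p\rangle$. By \eqref{e:m}, \eqref{e:moments} and Minkowski's inequality,
\[
0\le F\le4\epsilon^{-1},\qquad\|\Gamma(F)\|_{L^k(\mu^+)}\lesssim\epsilon^{-3},\qquad\int|F(h)-h(x)|^{k+1}\dd\mu^+\lesssim\epsilon^{(k+1)/2},
\]
where the constants depend only on $k$ and $m$. Stationarity and Lemma~\ref{lem:incr} now give
\[
\E|Y(t,x)-Y(s,x)|^{k+1}\lesssim\epsilon^{(k+1)/2}+\epsilon^{-1}(\epsilon^4\epsilon^{-3})^{k/2}\lesssim\epsilon^{k/2-1}.
\]
Adding the spatial increment from \eqref{e:moments}, we arrive at
\[
\E|Y(t,x)-Y(s,y)|^{k+1}\lesssim\bigl(|t-s|^{1/4}+|x-y|\bigr)^{k/2-1}.
\]
Given $\gamma\in(0,1/2)$, choose $k$ so large that $\gamma<(k/2-6)/(k+1)$. By Theorem~\ref{thm:Kol}, $Y$ has a modification $\widetilde Y$ with paths in $C^{\gamma/4,\gamma}([0,1]^2)$.

Almost surely, $h_t\in U$ and $h_t(x)=\widetilde Y(t,x)$ for all rational $t$ and $x$. By continuity in $x$, the measures $h_t$ and $\widetilde Y(t,x)\dd x$ then agree for all rational $t$. Both are weakly continuous in $t$, so they agree for all $t\in[0,1]$. Letting $\gamma\nearrow1/2$ along a sequence finishes the proof.
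\end{proof}

\appendix

\section{Prerequisites}\label{app:pre}

\subsection{Dirichlet forms on compact spaces}
Let $K$ be a compact metric space and $\nu$ a probability measure on $K$ with full support. A densely defined, closed, symmetric and non-negative form $(\EE,\D(\EE))$ on $L^2(\nu)$ is a \emph{Dirichlet form} if $F\mapsto(F\vee0)\wedge1$ preserves $\D(\EE)$ and does not increase $\EE(F,F)$. It is \emph{regular} if $\D(\EE)\cap C(K)$ is dense in $C(K)$ and, for the graph norm, in $\D(\EE)$. It is \emph{strongly local} if $\EE(F,G)=0$ whenever $F$ is constant on a neighborhood of the support of $G$.

The semigroup $T_t$ of a Dirichlet form is self-adjoint and preserves the bounds $0\le u\le1$. By the spectral theorem, $u_t=T_tu$ is continuous in $L^2(\nu)$ for $t\ge0$ and continuously differentiable for $t>0$, where
\begin{equation}\label{e:heat}
u_t\in\D(\EE),\qquad(\partial_tu_t,G)_{L^2(\nu)}=-\EE(u_t,G)\quad\text{for all }G\in\D(\EE).
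\end{equation}

A \emph{diffusion} is a family of laws $P_z$ on continuous paths $(h_t)_{t\ge0}$ which is Borel in $z$, satisfies $P_z(h_0=z)=1$, and has the strong Markov property for the usual augmentation of the natural filtration. It is \emph{associated} to the form if $z\mapsto\int F(h_t)\dd P_z$ is a version of $T_tF$ for all $t>0$ and all bounded Borel $F$. We write $P_\nu=\int P_z\dd\nu(z)$.

\begin{theorem}[Fukushima, {\cite[Theorems 7.2.1 and 4.5.3]{FOT}}]\label{thm:Fuk}
Every regular, strongly local Dirichlet form on $L^2(K,\nu)$ has an associated $K$-valued diffusion.
\end{theorem}

The cited theorems concern locally compact spaces, and give a process with continuous paths and no killing inside the state space. On a compact space such a process has infinite lifetime.

\subsection{Three results from probability}
The first is the Cameron--Martin theorem for Brownian motion and its corollary on the support \cite[Section VIII.2]{RY}, carried over by \eqref{e:BM}. That formula is a homeomorphism from the continuous paths starting at $0$ onto $\X$, with inverse $B=h-h(0)$. Shifting $h$ by a mean-free $v$ corresponds to shifting $B$ by $v-v(0)$.

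\begin{theorem}[Cameron, Martin]\label{thm:CM}
The measure $\mu$ has full support in $\X$. Let $v\in C^\infty([0,1])$ be mean-free, $\sigma=\|\partial_xv\|_{L^2(O)}$ and $t\in\R$. Then the image of $\mu$ under $h\mapsto h+tv$ has the $\mu$-density $R_t=\exp(t\int_O\partial_xv\dd B-t^2\sigma^2/2)$. In particular, $R_t>0$ and $\int R_t^2\dd\mu=e^{t^2\sigma^2}$.
\end{theorem}

\begin{theorem}[Kolmogorov's criterion, {\cite[Theorem 1.4.1]{Kun}}]\label{thm:Kol}
Let $q\ge1$ and $\beta>5$, and let $Y$ be a real random field on $[0,1]^2$ with
\[
\E|Y(t,x)-Y(s,y)|^q\lesssim\bigl(|t-s|^{1/4}+|x-y|\bigr)^\beta.
\]
If $0<\gamma<(\beta-5)/q$, then $Y$ has a modification with paths in $C^{\gamma/4,\gamma}([0,1]^2)$.
\end{theorem}

The last one is the optional section theorem, applied to the set $\{(t,\omega)\,|\,h_t(\omega)\notin S\}$.

\begin{theorem}[{\cite[Theorem IV.5.5]{RY}}]\label{thm:section}
Let $h$ be a continuous $K$-valued process, adapted to a filtration satisfying the usual conditions, and let $S\subset K$ be Borel. Suppose that $h_\tau\in S$ almost surely on $\{\tau<\infty\}$, for every stopping time $\tau$. Then, almost surely, $h_t\in S$ for all $t\ge0$.
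\end{theorem}

\section{Strict positivity in equilibrium}\label{app:null}

We verify the fact $\mu(\min h=0)=0$ from Subsection~\ref{SS:form}. For a smooth mean-free $v$, let
\[
A_v=\{h\in\X\,|\,\min h=0,\ h+v\in U\}.
\]
If $h\in A_v$ and $t\in(0,1]$, then $h+tv=(1-t)h+t(h+v)$ lies in $U$, and hence not in $A_v$. The uncountably many sets $A_v+tv$, $t\in[0,1]$, are therefore pairwise disjoint. One of them must be $\mu$-null, and by Theorem~\ref{thm:CM} so is $A_v$. Since $h+v\in U$ whenever $\|v-(1-h)\|_\infty<1$, countably many of the sets $A_v$ cover $\{\min h=0\}$.\qed

\end{document}
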